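\documentclass[aps,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\eps}{\epsilon}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Fermi-Dirac Distribution in Individual Compound States:\\
Exact Results for the Random Two-Body Interaction Model}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Thermalization of individual eigenstates is proved for Fermi particles with random two-body interaction and arbitrary bounded orbital energies, in the limit of a large number $m$ of orbitals. For any nonzero interaction and any finite positive temperature, the occupation numbers of an eigenstate follow the Fermi-Dirac distribution averaged over a self-consistent spreading function, or a mixture of such distributions if there are several. The exceptional eigenstates have total weight at most $e^{-cm}$. When the self-consistent solution is unique, for which an explicit condition is given, the occupation numbers are also uncorrelated. The interaction always raises the apparent temperature, and the leading shift is calculated.
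\end{abstract}

\maketitle

An isolated system has no thermostat, so its statistical laws must be properties of its eigenstates \cite{ETH}. Flambaum, Izrailev and Casati \cite{FIC} examined this in the model of Random Two-Body Interaction (RTBI), by diagonalization for $4$ particles on $11$ orbitals. They observed that the interaction produces approximately Fermi-Dirac occupation numbers, that these numbers are weakly correlated, and that the spreading of the orbitals resembles a rise of temperature. These observations were developed into approximate theories based on the assumed chaotic structure of eigenstates \cite{FI,BISZ}. They were also confirmed numerically, both in this model \cite{Jacquod} and in the closely related Sachdev-Ye-Kitaev (SYK) model \cite{SYKnum}.

The closest rigorous results are of three kinds. Eigenstate thermalization is proved for Wigner matrices \cite{CES}, which have no two-body structure. For many translation-invariant lattices the fraction of non-thermal eigenstates is exponentially small \cite{Mori}. There the symmetry turns a local observable into a macroscopic one, and no interaction is needed. Finally, for the Majorana SYK model, which has no orbital energies, the free energy was found at high temperature in \cite{GPSZ} and at all temperatures by He \cite{He1}. For its eigenstates, delocalization \cite{BC,He2} and volume-law entanglement \cite{NW} are known. The proofs in \cite{He2,NW} rest on rotational invariance, which orbital energies destroy. To our knowledge, the thermalization seen in \cite{FIC} has not been proved.

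Here we prove it, without any expansion in the interaction or in the inverse temperature, and with an exponentially small bound on the exceptions. The Hamiltonian is
\be
H=\sum_{\alpha=1}^m\eps_\alpha \hat n_\alpha+\sum_{P,P'}V_{PP'}\,b_P^\dagger b_{P'} ,
\ee
where $\hat n_\alpha=a^\dagger_\alpha a_\alpha$, and $b_P=a_{\alpha'}a_\alpha$ for a pair $P=(\alpha<\alpha')$. The matrix $V_{PP'}$ is taken from the Gaussian unitary or orthogonal ensemble, with off-diagonal variance
\be
\E|V_{PP'}|^2=2V^2/m^3 .
\ee
With $V$ fixed, this scaling keeps the spreading widths finite as $m\to\infty$. The energies $\eps_\alpha$ lie in a fixed bounded interval, and their distribution converges weakly to an arbitrary probability measure $\nu$. The spectrum of \cite{FIC}, with spacing $d=1/m$, gives the uniform distribution on $[0,1]$.

\medskip
{\bf Statistical description of eigenstates.}
Fix a temperature $T=1/\beta$ and a chemical potential $\mu$, and let $F(\omega)=[1+e^{\beta(\omega-\mu)}]^{-1}$. The spreading function of an orbital with energy $\eps$ is the probability measure $A_\eps$ given by
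\be\label{dyson}
\int\frac{A_\eps(d\omega)}{\omega-w}=\Big[\eps-w-\int\frac{S(d\omega)}{\omega-w}\Big]^{-1},\qquad {\rm Im}\,w>0,
\ee
\be\label{self}
S=V^2\!\int\delta_{\omega_1+\omega_2-\omega_3}\big[F_1F_2(1-F_3)+(1-F_1)(1-F_2)F_3\big]\prod_{i=1}^3A(d\omega_i).
\ee
Here $F_i=F(\omega_i)$ and $A=\int A_\eps\,\nu(d\eps)$. Equations of this form are familiar from saddle-point treatments of the Gibbs state \cite{SY}. Each solution defines the occupation numbers
\be\label{occ}
f(\eps)=\int F(\omega)\,A_\eps(d\omega).
\ee
The formula proposed in \cite{FIC} is (\ref{occ}) with $A_\eps$ replaced by a rectangle of adjustable width.

Let $|k\rangle$ be orthonormal eigenstates with energies $E_k$ and particle numbers $n_k$. Their Gibbs weights are $p_k=e^{-\beta(E_k-\mu n_k)}/Z$. For fixed $r\ge1$ put
\be
x_k(\alpha_1,\dots,\alpha_r)=\langle k|\hat n_{\alpha_1}\cdots\hat n_{\alpha_r}|k\rangle,\qquad
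\|x\|^2=m^{-r}\sum_{\alpha_1,\dots,\alpha_r}x^2 .
\ee
On the negligible set of tuples with a repeated index we set $x_k=0$. We call $|k\rangle$ {\it thermal with accuracy} $\delta$ if $x_k$ is within distance $\delta$ of a convex combination of the products $f(\eps_{\alpha_1})\cdots f(\eps_{\alpha_r})$, where $f$ runs over the solutions.

\medskip
{\it Theorem 1. Let $V>0$, $0<T<\infty$, and let $\mu$ be real. Equations (\ref{dyson}), (\ref{self}) have a solution. For every $r$ and $\delta>0$ there is $c>0$ such that, for all large $m$ and with probability at least $1-e^{-cm}$, the eigenstates that are not thermal with accuracy $\delta$ have total weight $\sum p_k\le e^{-cm}$.}
\medskip

Suppose that the solution is unique. Then $r=1$ says that, in a single eigenstate of a single Hamiltonian, $\langle k|\hat n_\alpha|k\rangle\approx f(\eps_\alpha)$ for nearly every orbital. No smoothing over neighboring orbitals or eigenstates is made. The cases $r\ge2$ say that the occupation numbers of nearly all groups of $r$ orbitals are asymptotically independent. Convex combinations are allowed in general because first-order transitions are expected in such models \cite{AFS}. The assumption $V>0$ is essential: at $V=0$ the basis states are eigenstates, with occupation numbers $0$ and $1$.

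The theorem also applies to an isolated system. Divide the eigenstates into shells with a fixed number of particles and unit energy width. Within a shell the $p_k$ differ by at most a factor $e^\beta$. Hence in every shell of weight at least $e^{-cm/2}$, the fraction of non-thermal eigenstates is at most $e^{\beta-cm/2}$. With high probability there are only polynomially many nonempty shells, so the remaining ones have exponentially small total weight.

We first describe the distribution (\ref{occ}) and then prove Theorem 1. The proof treats the unitary ensemble; real matrix elements are dealt with at the end.

\medskip
{\bf Interaction as an increase of temperature.}
Put $\rho=\int f\,d\nu$ and $\sigma^2=V^2\rho(1-\rho)$. The temperature that one would read off from the slope of the occupation numbers is defined by
\be
\frac1{T_{\rm eff}(\eps)}=\frac{d}{d\eps}\ln\frac{1-f(\eps)}{f(\eps)} .
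\ee

{\it Theorem 2. For $V>0$ every solution obeys
\be\label{FD}
|f(\eps)-F(\eps)|\le\frac{\sigma^2}{12\sqrt3\,T^2},\qquad T<T_{\rm eff}(\eps)<\infty .
\ee
If $T\to\infty$ with $V$ fixed and with $\eps$ and $\mu/T$ bounded, then
\be\label{shift}
T_{\rm eff}(\eps)=T+\frac{\sigma^2}{6T}+O(T^{-2}).
\ee
The solution is unique if
\be\label{uniq}
V^2\sup_{{\rm Im}\,w\ge\pi T}\Big|\int\frac{\nu(d\eps)}{(\eps-w)^2}\Big|<1 .
\ee}

Thus an arbitrarily weak interaction gives the Fermi-Dirac law with an error $O(V^2/T^2)$. The leading shift in (\ref{shift}) does not depend on $\eps$. To this order the broadened distribution is again a Fermi-Dirac curve with a higher temperature, which is the effect noticed in \cite{FIC} and discussed approximately in \cite{FI}. Condition (\ref{uniq}) holds for every $\nu$ if $V<\pi T$. It holds for $V^2D<T$ if $\nu$ has density at most $D$. If $\nu$ has a $C^2$ density on the real line and $V$ is small enough, it holds at all temperatures.

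{\it Proof.} The mass of $S$ is $\sigma^2$, and $0<\sigma^2\le V^2/4$. Expansion of (\ref{dyson}) at $w\to i\infty$ shows that $A_\eps$ has mean $\eps$, variance $\sigma^2$, and fourth central moment $\sigma^4+\int(\omega-\eps)^2dS$. Taylor's formula and $|F''|\le\beta^2/(6\sqrt3)$ give the first bound in (\ref{FD}).

For $0\le\tau\le\beta$ let
\[
q_\tau(\omega)=(1-F(\omega))e^{-(\omega-\mu)\tau},\qquad G_\eps(\tau)=\int q_\tau\,dA_\eps,\qquad G=\int G_\eps\,d\nu .
\]
Then $G_\eps(0)=1-f$ and $G_\eps(\beta)=f$. Denote by a hat the transform $\int_0^\beta e^{i\omega_j\tau}(\cdot)\,d\tau$, with $\omega_j=(2j+1)\pi T$. Equations (\ref{dyson}), (\ref{self}) give
\be\label{mats}
\hat G_\eps=[\eps-\mu-i\omega_j-\hat\Sigma]^{-1},\qquad
\Sigma(\tau)=\int q_\tau\,dS=V^2G(\tau)^2G(\beta-\tau).
\ee
Hence $\partial_\eps\hat G_\eps=-\hat G_\eps^2$, which at $\tau=\beta$ reads
\be\label{slope}
-f'(\eps)=\int_0^\beta G_\eps(\tau)G_\eps(\beta-\tau)\,d\tau .
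\ee
Since $A_\eps$ is not a point mass, $\ln G_\eps$ is strictly convex. The integrand therefore lies strictly between $0$ and $f(1-f)$ for $0<\tau<\beta$. This proves the second part of (\ref{FD}), and also $|f'|\le\beta/4$.

Next, $(\ln G_\eps)''$ is the variance of the normalized measure $q_\tau\,dA_\eps$. In the limit (\ref{shift}), $q_\tau(\eps)$ is bounded below, $|\partial_\omega q_\tau|\le\beta$, and the fourth moment of $A_\eps$ is bounded. So this variance is $\sigma^2+O(\beta)$. The integrand in (\ref{slope}) equals $f(1-f)[1-\sigma^2\tau(\beta-\tau)+O(\beta^3)]$, and integration gives (\ref{shift}).

Finally, convexity gives $G(\tau)+G(\beta-\tau)\le1$. On the triangle $x,y\ge0$, $x+y\le1$, the Jacobian of $(x,y)\mapsto(x^2y,y^2x)$ has row and column sums at most $1$. So the difference of two solutions obeys $\|\Delta\Sigma\|_2\le V^2\|\Delta G\|_2$ in $L^2(0,\beta)$. Also ${\rm Im}\,\hat\Sigma$ has the sign of $\omega_j$. By (\ref{mats}) and Parseval's identity, $\|\Delta G\|_2$ is then at most $\|\Delta\Sigma\|_2$ times the supremum in (\ref{uniq}). Under (\ref{uniq}) both differences vanish, and $\Sigma$ determines $S$. $\square$

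\medskip
{\bf Spreading of the orbitals.}
The assumption $V>0$ enters the proof of Theorem 1 through the absence of sharp quasi-particle lines.

{\it Lemma 1. Let $g_\eps(u)=\int F(\omega)e^{\omega u}A_\eps(d\omega)$. Then
\be\label{decay}
\gamma(L)=\sup_{\rm solutions}\ \frac1{L^2}\int_0^L\!\!\int_0^L\!\!\int|g_\eps(it-it')|\,d\nu\,dt\,dt'\longrightarrow0\qquad(L\to\infty).
\ee}

{\it Proof.} Fix $0<\kappa<1/2$. The second moments are bounded, so there is $R$ with $A([-R,R])\ge1-\kappa$ for all solutions. Call $\omega_0\in[-R,R]$ thin if $A((\omega_0-y,\omega_0+y))<\kappa y/(R+1)$ for some $0<y\le1$. Any compact set of thin points is covered by finitely many such intervals, with no point in more than two of them. So the thin points have $A$-measure at most $2\kappa$.

Divide $[-R,R]$ into intervals shorter than $y$. By the Cauchy-Schwarz inequality, the pairs $\omega_2,\omega_3\in[-R,R]$ with $|\omega_2-\omega_3|<y$ have $A\otimes A$-measure at least ${\rm const}\cdot y$. The bracket in (\ref{self}) is bounded below on bounded sets. Hence, if $\omega_0\in[-R,R]$ is not thin, $S((\omega_0-2y,\omega_0+2y))\ge{\rm const}\cdot y^2$ for all $y\le1$. For $h<1$ it follows that
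\[
J=\int\frac{S(d\omega)}{(\omega-\omega_0)^2+h^2}
=\int_0^\infty\frac{2y\,S((\omega_0-y,\omega_0+y))}{(y^2+h^2)^2}\,dy\ge c_\kappa\ln\frac1h ,
\]
with $c_\kappa>0$ independent of the solution.

Equation (\ref{dyson}) at $w=\omega_0+ih$ gives $A_\eps([\omega_0-h,\omega_0+h])\le2/(1+J)$ for every $\eps$. Therefore
\[
\int(A_\eps\otimes A_\eps)\{|\omega-\omega'|\le h\}\,d\nu\le3\kappa+\frac2{1+c_\kappa\ln(1/h)} .
\]
The average in (\ref{decay}), taken of $|g_\eps|^2$, is at most this quantity plus $4/(Lh)^2$. Use the Cauchy-Schwarz inequality and let $L\to\infty$, $h\to0$, $\kappa\to0$, in that order. $\square$

\medskip
{\bf Collective variables.}
From now on we shift the $\eps_\alpha$ so that $\mu=0$. Consider a contour $z(s)$, parametrized by its length. It runs along the real axis from $0$ to $\beta$ and has two {\it folds}: at $\tau=0$ and at $\tau=\beta/\sqrt2$ it rises to $\tau+iL$ and comes back. We call $t={\rm Im}\,z$ the height.

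For a product $Q$ of anticommuting fields $\psi_\alpha(s),\bar\psi_\alpha(s)$, which stand for $a_\alpha,a^\dagger_\alpha$, put
\be
\av{Q}=\frac1{\E Z}\,\E\Tr{\cal T}\big[e^{-\int H\,dz}\,Q\big].
\ee
The ordering ${\cal T}$ places larger $s$ to the left, with fermionic signs. At equal $s$ it places creation operators to the left. The {\it collective variables} are
\be
\Gamma_h(s_1,s_1';\dots;s_j,s_j')=\frac1m\sum_\alpha h(\eps_\alpha)\prod_{i=1}^j\psi_\alpha(s_i)\bar\psi_\alpha(s_i'),\qquad j=1,2.
\ee
The weight $h$ is bounded and continuous $\nu$-almost everywhere; for $h=1$ we write $\Gamma$. These variables commute. A {\it polynomial} $P$ is a finite sum of products of them, possibly integrated over the times. We write $|P|_1$ for the total absolute mass of its coefficients when it is expanded in the fields.

Three facts about this average will be used.

(a) {\it A bound.} Take $h\ge0$, a real $\vartheta$, and a continuous function $\varphi(t)$. On one of the folds set $\varphi_s=\varphi(t)$ on the rising branch and $\varphi_s=-\varphi(t)$ on the falling branch. Define the {\it probe}
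\be\label{probe}
B=-\frac1m\sum_\alpha h(\eps_\alpha)\iint_{s>s'}e^{i\vartheta\theta(s,s')}\varphi_s^*\varphi_{s'}\,\bar\psi_\alpha(s)\psi_\alpha(s')\,ds\,ds' ,
\ee
where $\theta=1$ if $s,s'$ are on different branches, and $\theta=0$ otherwise. An {\it insertion} $Q$ is a product of $q$ fields and of $e^{B_1+\dots+B_l}$, where the $B_i$ are probes. Its size is $|Q|=q+\sum|B_i|_1$. Every insertion obeys
\be\label{holder}
|\av Q|\le1 .
\ee

To see this, introduce for each probe auxiliary fermions $c_\alpha$. (Auxiliary fermions serve a different purpose in \cite{He1}.) Add to the evolution along the fold the anti-Hermitian generator
\[
\sum_\alpha\sqrt{h(\eps_\alpha)/m}\,(\varphi_sc^\dagger_\alpha a_\alpha-\varphi_s^*a^\dagger_\alpha c_\alpha)\,ds ,
\]
and apply $\exp(i\vartheta\sum c_\alpha^\dagger c_\alpha)$ at the tip. By Wick's theorem, the vacuum expectation over the $c_\alpha$ inserts exactly $e^B$. Thus each fold, with all its fields and probes, is an operator of norm at most $1$. H\"older's inequality for the remaining factors $e^{-\tau_iH}$, where $\sum\tau_i=\beta$, bounds the trace by $Z$.

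(b) {\it The Gaussian average.} Expand in $V_{PP'}$ and average term by term. At finite $m$ the series converges absolutely, and gives
\be\label{action}
\av Q=\frac{\av{Qe^{\cal A}}_0}{\av{e^{\cal A}}_0},\qquad
{\cal A}=\frac{mV^2}4\iint\Gamma(s,s')^2\,\Gamma(s',s)^2\,dz\,dz' .
\ee
The average $\av{\cdot}_0$, taken at $V=0$, obeys Wick's theorem. The contraction of $\psi_\alpha(s)$ with $\bar\psi_\alpha(s')$ is $C_{\eps_\alpha}(s,s')$, where
\be
C_\eps(s,s')=e^{-\eps(z-z')}\,[\,{\bf 1}_{s>s'}-F(\eps)\,].
\ee

(c) {\it Equations of motion.} Products of kernels will mean integration over $dz$. Put $\Sigma_\Gamma(s,s')=-V^2\Gamma(s,s')^2\Gamma(s',s)$. Contracting one field with ${\cal A}$ in (\ref{action}), we find for any product $R$
\be\label{motion}
\av{[\psi_\alpha-C_{\eps_\alpha}\Sigma_\Gamma\psi_\alpha](s)\,R}=\av{\mbox{sum of the contractions of $\psi_\alpha(s)$ with $R$}} .
\ee
The same holds for $\bar\psi_\alpha$, with the bracket $[\bar\psi_\alpha-\bar\psi_\alpha\Sigma_\Gamma C_{\eps_\alpha}]$.

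In a variable $\Gamma_h$, replace one field by its bracket, and subtract the contractions of that field with the other fields of the same $\Gamma_h$. We call the resulting polynomial a {\it defect} $D$. By (\ref{motion}), $\av{DR}$ contains only contractions with $R$. Each of these forces the summation index of $\Gamma_h$ to coincide with an index in $R$, and so costs a factor $1/m$.

\medskip
{\bf Large deviations of collective variables.}
The average $\av\cdot$ is not positive, so the $\Gamma_h$ have no probability distribution. We use instead the spectrum of the commutative algebra that they generate.

Regard the $\Gamma_h$ as abstract commuting symbols, linear in $h$, and replace numbers $m^{-1}\sum h(\eps_\alpha)$ by $\int h\,d\nu$. A {\it sector} is a set of times on which the order of each pair $\psi,\bar\psi$ belonging to the same symbol is fixed. Consider linear functionals $\Phi$ whose values on products of symbols are continuous in each sector. They extend termwise to time integrals and exponential series. We call $\Phi$ a {\it limit functional} if
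\be\label{limit}
\big|\Phi(\Gamma_{h_1}\cdots\Gamma_{h_q}e^{B_1+\dots+B_l})\big|\le\prod_i\int|h_i|\,d\nu,\qquad \Phi(DP)=0
\ee
for all $q,l\ge0$, all defects $D$ and all polynomials $P$.

Such functionals arise as follows. Suppose that functionals $\Phi_m$ of the fields obey
\be\label{approx}
|\Phi_m(Q)|\le e^{\eta_m|Q|}\ \mbox{ with }\ \eta_m\to0,\qquad \Phi_m(DP)\to0 ,
\ee
the latter uniformly in the times. Up to a defect, a symbol depends on any one of its times only through $C_\eps$. This kernel is bounded, and is Lipschitz except for its jump on the diagonal. Changing one time after another, we see that the values of $\Phi_m$ are Lipschitz in each sector, up to a uniform error $o(1)$. Their limit along a free ultrafilter is therefore uniform in the times and commutes with time integration. It is a limit functional. In particular $\Phi_m=\av\cdot$ yields one with $\Phi(1)=1$.

Define $\|P\|_*=\sup_\Phi|\Phi(P)|$ over all limit functionals. Let $R$ be a product as in (\ref{limit}), divided by its bound. Then $\Phi(R\,\cdot)$ is again a limit functional, so $|\Phi(RP)|\le\|P\|_*$. Consequently $\Phi(P\,\cdot)$ is a limit functional whenever $\|P\|_*\le1$. This shows that
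\[
\|PP'\|_*\le\|P\|_*\|P'\|_* .
\]
Dividing by the null elements and completing, we obtain a commutative Banach algebra with unit. In it the defects vanish and $\|e^B\|_*\le1$. By the argument just given, the symbols are Lipschitz in norm in each sector, so time integrals are norm limits of Riemann sums.

Let $\chi$ run over the characters of this algebra, that is, its nonzero multiplicative linear functionals. Characters exist, and Gelfand's formula for the spectral radius gives
\be\label{gelfand}
\lim_{\lambda\to\infty}\lambda^{-1}\ln\|e^{\lambda O}\|_*=\max_\chi{\rm Re}\,\chi(O).
\ee

{\it Lemma 2. Let $O_m$ be a linear combination of finitely many fixed polynomials, with coefficients converging to those of $O$. If $\lambda_m\to\infty$ and $\lambda_m/m\to0$, then
\be\label{LD}
\limsup_{m\to\infty}\lambda_m^{-1}\ln|\av{e^{\lambda_mO_m}}|\le\max_\chi{\rm Re}\,\chi(O).
\ee}

{\it Proof.} We use a penalized maximization, in the spirit of Ekeland's principle \cite{Ekeland}. Take $b$ larger than the right side of (\ref{LD}). By (\ref{gelfand}) there is $\lambda_0>0$ with $\|e^{\lambda_0O}\|_*<\frac12e^{b\lambda_0}$. Put $\eta=\sqrt{\lambda_m/m}$ and
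\[
M=\sup_{0\le\lambda\le\lambda_m,\ Q}e^{-b\lambda-\eta|Q|}\,|\av{Qe^{\lambda O_m}}|\ \ge1 .
\]
Choose a pair $\lambda,Q$ that attains at least $M/2$. By (\ref{holder}), $|\av{Qe^{\lambda O_m}}|\le e^{\lambda|O_m|_1}$. Hence $\eta|Q|=O(\lambda_m)$, so that $|Q|=o(m)$.

Suppose that $\lambda\ge\lambda_0$ for infinitely many $m$. For these $m$ set
\[
\Phi_m(P)=\frac{\av{P\,Q\,e^{(\lambda-\lambda_0)O_m}}}{M\,e^{b(\lambda-\lambda_0)+\eta|Q|}} .
\]
The definition of $M$ gives the first condition in (\ref{approx}). By (c), the numerator of $\Phi_m(DP)$ is a combination of terms $\av{Q'e^{(\lambda-\lambda_0)O_m}}$ with $|Q'|\le|Q|+O(1)$. Their coefficients have total mass $O((1+|Q|+\lambda)/m)=o(1)$. So the definition of $M$ gives the second condition as well.

We thus obtain a limit functional with $|\Phi(e^{\lambda_0O})|\ge\frac12e^{b\lambda_0}$, contrary to the choice of $\lambda_0$. Hence $\lambda<\lambda_0$ for large $m$, and $M$ stays bounded. Since $|\av{e^{\lambda_mO_m}}|\le Me^{b\lambda_m}$, the lemma follows. $\square$

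\medskip
{\bf Equilibrium form of the propagators.}
It remains to identify the characters. By (\ref{limit}), $\chi(\Gamma_h(s,s'))=\int h\,G_\eps(s,s')\,d\nu$ with $|G_\eps|\le1$. All norms below are essential suprema in $\eps$. Since $\chi$ is multiplicative and vanishes on defects,
\be\label{SD}
G_\eps=C_\eps+C_\eps\Sigma G_\eps=C_\eps+G_\eps\Sigma C_\eps,\qquad
\Sigma(s,s')=-V^2G(s,s')^2G(s',s),
\ee
where $G=\int G_\eps\,d\nu$. Equivalently, $G_\eps$ is antiperiodic in each variable, has a unit jump on the diagonal, and off the diagonal obeys
\be\label{diff}
\partial_zG_\eps=-\eps G_\eps+\Sigma G_\eps,\qquad \partial_{z'}G_\eps=\eps G_\eps-G_\eps\Sigma .
\ee
Equation (\ref{SD}) implies $(1+G_\eps\Sigma)(1-C_\eps\Sigma)=1$ and $(1+G_\eps\Sigma)C_\eps=G_\eps$. Applying $1+G_\eps\Sigma$ to the defect equation for four fields gives
\be\label{wick}
\chi(\Gamma_h(s_1,s_1';s_2,s_2'))=\int h\,\det[G_\eps(s_i,s_j')]_{i,j=1,2}\,d\nu .
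\ee

A solution of (\ref{SD}) is not assumed to be positive or invariant under time translations. The folds and probes were introduced to prove that a character has both properties. We begin with a form of the largest-time equation \cite{Veltman}.

{\it Lemma 3. Consider a bounded solution of (\ref{SD}) and one of the folds.
(i) If $s'$ is off the fold, or lower on it than $s$, then $G_\eps(s,s')$ and $G_\eps(s',s)$ do not depend on the branch on which $s$ lies.
(ii) The solution remains a solution when the fold is shortened or removed.
(iii) It is determined by its values off the fold.}

{\it Proof.} Let $t_\pm$ be the two points of height $t$. Let $\Delta(t)$ be the supremum of the differences in (i) between $s=t_+$ and $s=t_-$. These differences vanish at the tip, and their $t$-derivatives are given by (\ref{diff}). In the integrals in (\ref{diff}), the two branches above height $t$ carry opposite $dz$, and so contribute at most ${\rm const}\int_t^L\Delta$. The other terms differ between $t_+$ and $t_-$ by at most ${\rm const}\cdot\Delta(t)$. Hence $\Delta(t)\le{\rm const}\int_t^L\Delta$, and $\Delta=0$ by Gronwall's inequality. This is (i).

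The parts of the fold above both arguments now cancel exactly in (\ref{diff}), which gives (ii).

For (iii), take two solutions that agree off the fold. Their difference has no jump on the diagonal. Let $d(t)$ be its supremum when the fold is shortened to height $t$. If $d(t_0)=0$, then (ii) and (\ref{diff}) give $d(t)\le{\rm const}\,(t-t_0)\,d(t)$. So $d$ vanishes on a further interval of fixed length, and we iterate. $\square$

\medskip
{\it Lemma 4. For every character there is a solution of (\ref{dyson}), (\ref{self}) such that
\be\label{lehmann}
G_\eps(s,s')=\int C_\omega(s,s')\,A_\eps(d\omega).
\ee}
In particular, solutions exist.

{\it Proof. Analyticity.} Remove both folds and extend $G_\eps$ antiperiodically to real arguments. Put $g_\eps(x,y)=-G_\eps(y,x)$ for $0<x-y<\beta$. To show that it is analytic we use the parameter trick known from evolution equations \cite{Angenent}.

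For real $a$ and $0<u<\beta$, let $\xi$ be the piecewise linear map taking $0,1,2$ to $a,\,a+u,\,a+\beta$. Put $Y_\eps(p,p')=G_\eps(\xi(p),\xi(p'))$ for $p\ne p'$ in $[0,2)$. For $\partial=\partial_a$ or $\partial_u$, Eq.~(\ref{diff}) gives
\[
\partial Y_\eps=\partial\xi(p)\,(-\eps Y_\eps+\Sigma Y_\eps)+\partial\xi(p')\,(\eps Y_\eps-Y_\eps\Sigma).
\]
Here $\Sigma$ is built from $Y$ as in (\ref{SD}), and products are taken with the measure $\xi'(p)\,dp$. The right side is a continuous polynomial in $u$ and $Y$ on the Banach space of bounded kernels, and $|Y|\le1$. By the existence and uniqueness theorem for analytic ordinary differential equations, $Y$ is holomorphic in $(a,u)$ in a neighborhood of uniform radius. Since $g_\eps(a+u,a)=-Y_\eps(0,1)$, there is $\eta_0>0$ such that $g_\eps$ is bounded and holomorphic in
\[
|{\rm Im}\,x|,\ |{\rm Im}\,y|<\eta_0,\qquad -\eta_0<{\rm Re}(x-y)<\beta+\eta_0 .
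\]

Now shorten both folds to a height below $\eta_0$. Consider the kernel equal to $-g_\eps(z',z)$ for $s\le s'$ and to $g_\eps(z'+\beta,z)$ for $s>s'$. It solves (\ref{diff}) on this contour. Indeed, split the integrals at $z$ and $z'$, continue the resulting identities analytically, and move the paths by Cauchy's theorem. The jump and boundary conditions continue in the same way. By Lemma 3 this kernel coincides with $G_\eps$.

{\it Positivity.} On the fold at $\tau$ put $N_\eps(t,t')=-G_\eps(s',s)$, with $s$ on the falling branch at height $t$ and $s'$ on the rising branch at height $t'$. By Lemma 3(i), the terms of (\ref{probe}) with both points on one branch involve the same kernel $N_\eps$. The rising branch supplies $t>t'$, and the falling branch supplies $t<t'$. Thus
\[
\chi(B)=(e^{i\vartheta}-1)I,\qquad I=\int h\,d\nu\iint\varphi(t)^*N_\eps(t,t')\varphi(t')\,dt\,dt' .
\]
Since $\|e^B\|_*\le1$, we have ${\rm Re}\,\chi(B)\le0$ for every $\vartheta$. This forces $I$ to be real and nonnegative. So $N_\eps$ is a Hermitian, positive semidefinite kernel for $\nu$-almost every $\eps$.

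{\it Translation invariance.} For small heights $N_\eps(t,t')=g_\eps(\tau+it,\tau+it')$. Hermiticity and analytic continuation give, for real arguments,
\[
g_\eps(x,y)^*=g_\eps(2\tau-y,2\tau-x).
\]
This holds for $\tau=0$ and for $\tau=\beta/\sqrt2$. So $g_\eps$ is unchanged when both arguments are shifted by $\sqrt2\,\beta$. It is also unchanged under the shift by $\beta$. These shifts generate a dense group, and therefore $g_\eps=g_\eps(x-y)$.

{\it Spectral representation.} Positivity of $g_\eps(it-it')$ shows that the Hankel matrix $g_\eps^{(j+l)}(0)$ is positive semidefinite. By Hamburger's theorem and analyticity, $g_\eps(u)=\int e^{\omega u}\varrho_\eps(d\omega)$ near $u=0$, with a positive measure $\varrho_\eps$. The Laplace transform of a positive measure is singular at the real end points of its strip of convergence \cite{Widder}. So this representation holds for $-\eta_0<{\rm Re}\,u<\beta+\eta_0$.

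Put $dA_\eps=d\varrho_\eps/F$. Its mass is $g_\eps(0)+g_\eps(\beta)$, which equals the jump, $1$. This gives (\ref{lehmann}) on the real axis. Since $g_\eps$ is now holomorphic at all heights, the continuation argument above extends (\ref{lehmann}) to the whole contour.

Substitution in (\ref{SD}) gives $\Sigma=\int C_\omega\,dS$, with $S$ as in (\ref{self}). Fourier transformation on the real axis then gives (\ref{dyson}) at the points $w=i\omega_j$, $j\ge0$. Both sides of (\ref{dyson}) are bounded and holomorphic for ${\rm Im}\,w>1$, and these points violate the Blaschke condition. So (\ref{dyson}) holds for all $w$. On the remaining $\nu$-null set of energies we define $A_\eps$ by (\ref{dyson}). $\square$

\medskip
{\bf Occupation numbers and their correlations.}
We can now prove Theorem 1. For a quantity $y_k$ attached to the eigenstates, write
\[
\overline{y}=\frac1{\E Z}\,\E\sum_ke^{-\beta E_k}y_k .
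\]
The idea that decay of time correlations controls eigenstates is well known (see, e.g., \cite{Vikram}). To use it on the exponential scale we need the inequality of Sutter, Berta and Tomamichel \cite{SBT}. For any Hermitian matrices $H_j$ it states that
\be\label{SBT}
\ln\Tr e^{\sum_jH_j}\le\int du\,\pi_0(u)\ln\Big\|\prod_je^{(1+iu)H_j/2}\Big\|_{\rm HS}^2,\qquad
\pi_0(u)=\frac{\pi/2}{1+\cosh\pi u}.
\ee
Here HS denotes the Hilbert-Schmidt norm, and $\pi_0$ is a probability density with variance $1/3$.

Let $X$ be a real linear combination of products of $r$ distinct $\hat n_\alpha$. It has the same diagonal elements $X_{kk}$ as its time average $X_L=L^{-1}\int_0^Le^{iHt}Xe^{-iHt}dt$. By Peierls' inequality,
\[
\sum_ke^{-\beta E_k+X_{kk}}\le\Tr e^{X_L-\beta H}.
\]
Apply (\ref{SBT}) to the terms of a Riemann sum for $X_L$, with later times to the left, followed by $-\beta H$. In the limit the squared norm becomes $\Tr(e^{-\beta H}K_u^\dagger K_u)$, where $K_u$ is a time-ordered exponential. This is an ordered product on the first fold. Averaging over the interaction with H\"older's inequality gives
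\be\label{bridge}
\ln\overline{e^{X_{kk}}}\le\int du\,\pi_0(u)\ln\Big\langle\exp\int\zeta_u(s)X(s)\,ds\Big\rangle .
\ee
Here $\zeta_u=(1\pm iu)/2L$ on the rising and falling branches of that fold, and $\zeta_u=0$ elsewhere. If the coefficients of $X$ are random and independent of $H$, the same inequality holds with their average inside both logarithms.

Divide the energy interval into finitely many bins $i$, whose common end points have zero $\nu$-measure. Choose them so that each has positive $\nu$-measure, carried by a set of diameter at most $\kappa$. Let $\nu_i$ be the fraction of orbitals in bin $i$. Let $\Pi$ be the orthogonal projection that averages a function of $(\alpha_1,\dots,\alpha_r)$ over products of bins. We estimate $(1-\Pi)x_k$ and $\Pi x_k$ separately. Below $\lambda=\lambda_m$ is any sequence with $\lambda_m\to\infty$ and $\lambda_m/m\to0$.

{\it Fluctuations between neighboring orbitals.} Let $y$ be a vector of $m^r$ independent standard Gaussian variables. Take $\sqrt{2\lambda/m^r}\,(1-\Pi)y$ as the coefficients of $X$; tuples with a repeated index give zero by normal ordering. The average of $e^{X_{kk}}$ over $y$ is $\exp(\lambda\|(1-\Pi)x_k\|^2)$. On the right side of (\ref{bridge}) the same average gives $\av{e^{\lambda O_u}}$, with
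\be\label{Ou}
O_u=\iint\zeta_u(s)\zeta_u(s')\Big[\Gamma(s,s;s',s')^r-\Big(\sum_i\nu_i^{-1}N_i(s)N_i(s')\Big)^r\Big]ds\,ds' .
\ee
Here $N_i(s)=m^{-1}\sum_{\alpha\in i}\bar\psi_\alpha(s)\psi_\alpha(s)$. By (\ref{wick}) and Lemma 4,
\[
\chi(N_i)=\int_if\,d\nu,\qquad
\chi(\Gamma(s,s;s',s'))=\int\big[f^2-G_\eps(s,s')G_\eps(s',s)\big]d\nu .
\]
The last product has modulus at most $|g_\eps(it-it')|$. The variance of $f$ within a bin is at most $(\beta\kappa/4)^2$. Both quantities raised to the power $r$ in (\ref{Ou}) have $\chi$-values of modulus at most $1$. Hence, for every character,
\[
|\chi(O_u)|\le r(1+u^2)\big[(\beta\kappa/4)^2+\gamma(L)\big].
\]

Moreover $\lambda^{-1}\ln\av{e^{\lambda O_u}}\le|O_u|_1\le2(1+u^2)$. So Fatou's lemma allows us to apply Lemma 2 under the integral in (\ref{bridge}):
\[
\limsup_{m\to\infty}\lambda^{-1}\ln\overline{\exp(\lambda\|(1-\Pi)x_k\|^2)}\le\tfrac43\,r\big[(\beta\kappa/4)^2+\gamma(L)\big].
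\]
By Lemma 1 we can fix $\kappa$ and $L$ so that the right side is below $\delta^2/2$ and $r\beta\kappa/4<\delta$. By Markov's inequality, the states with $\|(1-\Pi)x_k\|>\delta$ have averaged weight at most $e^{-\delta^2\lambda/3}$ for large $m$.

{\it The smooth part.} Let $w$ be a real function that is constant on products of bins. Take $\lambda w/m^r$ as the coefficients of $X$. Then $X_{kk}=\lambda(w,x_k)$, where the scalar product is that of the norm $\|\cdot\|$. The exponent in (\ref{bridge}) is $\lambda$ times
\[
\int\zeta_u(s)\sum_{i_1,\dots,i_r}w_{i_1\dots i_r}N_{i_1}(s)\cdots N_{i_r}(s)\,ds .
\]
Since $\int\zeta_u\,ds=1$, its $\chi$-value is $\int w\,f^{\otimes r}d\nu^{\otimes r}$. As before, Lemma 2 and Markov's inequality show that the states with
\be\label{sep}
(w,x_k)>\sup_f\int w\,f^{\otimes r}d\nu^{\otimes r}+\delta
\ee
have averaged weight at most $e^{-\delta\lambda/2}$.

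The functions $w$ form a finite-dimensional space, on which our scalar product converges to that of $L^2(\nu^{\otimes r})$. Fix a finite $\delta$-net in its unit sphere. Suppose that $\Pi x_k$ is farther than $3\delta$ from the convex hull of the bin averages of the $f^{\otimes r}$. All these functions take values in $[0,1]$, so the separation theorem gives (\ref{sep}) for some $w$ in the net, once $m$ is large. Bin averaging changes $f^{\otimes r}$ by less than $\delta$. Thus a state outside the exceptional sets is thermal with accuracy $6\delta$.

{\it The exponential bound.} Let $W_m$ be the averaged weight of the states that are not thermal with accuracy $6\delta$. We have shown that $W_m\le e^{-c_0\lambda_m}$ for large $m$, with $c_0>0$ independent of the sequence $\lambda_m$. If $-\ln W_m=o(m)$ along a subsequence, the choice $\lambda_m=\sqrt{m(1-\ln W_m)}$ on that subsequence gives a contradiction. So $W_m\le e^{-c_1m}$ for some $c_1>0$ and all large $m$.

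{\it A single Hamiltonian.} It remains to replace $\E Z$ by $Z$. We follow the concentration argument of \cite{ACKK}. For any coefficients $v_P$,
\[
\Big\|\sum_Pv_Pb_P\Big\|\le\sum_\alpha\Big(\sum_{\alpha'>\alpha}|v_{\alpha\alpha'}|^2\Big)^{1/2}\le\sqrt m\,\Big(\sum_P|v_P|^2\Big)^{1/2}.
\]
So in any state the matrix of expectation values of $b^\dagger_Pb_{P'}$ has eigenvalues in $[0,m]$. Its trace is at most $m^2/2$, and hence its squared Hilbert-Schmidt norm is at most $m^3/2$. Therefore $\ln Z$, as a function of the underlying standard Gaussian variables, has Lipschitz constant at most $\sqrt2\,\beta V$ in both ensembles.

Gaussian concentration now gives $Z\ge e^{-c_1m/3}\,\E Z$, except with probability $e^{-{\rm const}\cdot m^2}$. By Markov's inequality, the sum of $e^{-\beta E_k}$ over the non-thermal states is at most $e^{-2c_1m/3}\,\E Z$, except with probability $e^{-c_1m/3}$. Since $\delta$ is arbitrary, Theorem 1 is proved for the unitary ensemble.

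\medskip
{\bf Real matrix elements.}
In the orthogonal ensemble, pairing of particles has to be excluded. Put $\Psi=(\psi,\bar\psi)$, $\bar\Psi=(\bar\psi,\psi)$, and $\Gamma^{ij}(s,s')=m^{-1}\sum_\alpha\Psi^i_\alpha(s)\bar\Psi^j_\alpha(s')$. The exponent ${\cal A}$ acquires the additional term
\[
\frac{mV^2}4\iint\Gamma^{12}(s,s')^2\,\Gamma^{21}(s,s')^2\,dz\,dz' .
\]
We now admit all products of two or four fields of one orbital in the collective variables. In the probes we replace $\varphi\psi$ by $\varphi_1\psi+\varphi_2\bar\psi$, and likewise for the conjugate. Equations (\ref{SD}), (\ref{diff}) become equations for $2\times2$ matrices, with $\eps$ replaced by ${\rm diag}(\eps,-\eps)$ and
\[
\Sigma^{11}=V^2(G^{11})^2G^{22},\qquad \Sigma^{12}=V^2(G^{12})^2G^{21} .
\]
These products are pointwise, and the other entries follow by $1\leftrightarrow2$. Up to (\ref{lehmann}), the proofs of Lemmas 2--4 used only that $\Sigma$ is a pointwise polynomial in $G$, of odd degree. So (\ref{lehmann}) holds off the diagonal, with a positive matrix measure whose total mass is the unit matrix.

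On the real axis, anticommutation gives $G_\eps^{22}(\tau)=G_\eps^{11}(\beta-\tau)$ and $G_\eps^{12}(\tau)=G_\eps^{12}(\beta-\tau)$. The matrix $G_\eps(\tau)$ is Hermitian. Hence $\hat G_\eps^{22}=-(\hat G_\eps^{11})^*$ and $\hat G_\eps^{21}=-(\hat G_\eps^{12})^*$. By (\ref{lehmann}) the matrix $(\hat G_\eps-\hat G_\eps^\dagger)/2i$ is definite, so $|\hat G^{12}_\eps|<|{\rm Im}\,\hat G^{11}_\eps|$. Therefore
\[
\det\hat G_\eps=|\hat G_\eps^{12}|^2-|\hat G_\eps^{11}|^2<0 .
\]
The off-diagonal entry of (\ref{SD}) reads $\hat G_\eps^{12}=\hat\Sigma^{12}\det\hat G_\eps$. Parseval's identity then gives
\[
V^2\int_0^\beta|G^{12}|^4\,d\tau=\frac1\beta\sum_j|\hat\Sigma^{12}|^2\int\det\hat G_\eps\,d\nu\ \le0 .
\]
So $G^{12}$ vanishes, and with it $\Sigma^{12}$ and the off-diagonal entries of the matrix measure. The characters thus obey (\ref{wick}) and Lemma 4 exactly as before, and the rest of the proof is unchanged. $\square$

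\medskip
{\bf Concluding remarks.}
The three observations of \cite{FIC} on occupation numbers have become theorems in the limit of many orbitals. A random two-body interaction of any strength thermalizes individual eigenstates. It leaves the occupation numbers uncorrelated whenever the self-consistent solution is unique. Its effect on their distribution is always an increase of the apparent temperature. No assumption about the chaotic structure of the eigenstates was needed.

The exponential form of the bound in Theorem 1 cannot be improved. For example, the empty state is a non-thermal eigenstate of weight $1/Z=e^{-O(m)}$. However, we have not proved the stronger conjecture that a shell of given energy and particle number contains no exceptional states at all. The constant $c$ is also not explicit. In particular, the results give no estimate for a system as small as that of \cite{FIC}, and do not locate the threshold of thermalization when $V$ decreases with $m$.

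\end{document}
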